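# Supersolid ground states of two-band Bose-Hubbard chains in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on short chains indicates that a bosonic band with density-wave order can turn a second, superfluid band into a supersolid. We prove this for the two-band Bose-Hubbard chain with nearest-neighbor repulsion, in the thermodynamic limit, with nonzero hopping in both bands and unbounded occupation numbers. The interband repulsions are arbitrary, provided that one band interacts weakly and the other lies deep in its density-wave regime. The density wave is transferred to the weakly interacting band with an asymptotically explicit contrast. The superfluid correlations of that band decay no faster than $r^{-\eta}$, with $\eta$ arbitrarily small. The result includes unit filling of both bands. It extends to every integer or half-integer filling of the crystalline band and every filling of the superfluid band.

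*Introduction.* The Bose-Hubbard model describes the competition between superfluid and insulating behavior of lattice bosons [1]. Repulsion between neighboring sites adds density waves (DW). It also allows supersolids (SS), in which spontaneous density modulation coexists with superfluid (SF) correlations [2]. Such extended models have been realized with dipolar atoms and with excitons, where two orbitals can be populated [3].

A second component offers a simple route to supersolidity: one component crystallizes and imprints its pattern on the other. Mishra, Pai and Das found this numerically in a mixture of soft-core and hard-core bosons [4]. Watanabe *et al.* [5] found it in a two-band chain, using the density matrix renormalization group on 40 sites. Recently, Qiu *et al.* obtained tensor-network evidence in two dimensions [6].

A proof must control both orders at once. Standard expansions for quantum crystals require a gap [7], although symmetry breaking in certain gapless magnets has recently been established [8]. Proofs of condensation cover half-filled hard-core bosons in two or more dimensions [9] and the dilute three-dimensional gas [10]. A chain instead requires an estimate of Kosterlitz-Thouless type. Such estimates are known for classical spins [11,12], also with independent disorder [13]. Here the disorder consists of quantum fluctuations of the crystal, which are correlated with the superfluid.

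This Letter gives what is, to our knowledge, the first proof of the supersolid proposed in Ref. [5]. We state the model and the theorem, discuss equal band populations, and then vary the polarization. The proofs are in the Supplemental Material.

*Model.* On a ring of even length $L$, the Hamiltonian of Ref. [5] is

$$
\begin{aligned}
H=\sum_x\Big\{&\sum_{\alpha=a,b}\Big[-J_\alpha t^\alpha_x+\frac{U_\alpha}{2}n_x^\alpha(n_x^\alpha-1)+V_\alpha n_x^\alpha n_{x+1}^\alpha\Big]\\
&+U_{ab}n_x^an_x^b+V_{ab}(n_x^an_{x+1}^b+n_x^bn_{x+1}^a)\Big\},
\end{aligned}\tag{1}
$$

where $t_x^a=a_x^\dagger a_{x+1}+\text{H.c.}$ and $t_x^b=b_x^\dagger b_{x+1}+\text{H.c.}$ For $J_a,J_b>0$ and fixed populations $N_a,N_b$, the ground state is unique, positive and translation invariant, by the Perron-Frobenius theorem.

We use the same diagnostics as Ref. [5]:

$$
C^\alpha_{DW}(r)=\frac{(-1)^r\langle\delta n_0^\alpha\,\delta n_r^\alpha\rangle}{(\bar n^\alpha)^2},\qquad
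C^a_{SF}(r)=\langle a_0^\dagger a_r\rangle,\qquad
C^b_{SF}(r)=\langle b_0^\dagger b_r\rangle .
$$

Here $\bar n^\alpha=N_\alpha/L$ and $\delta n^\alpha=n^\alpha-\bar n^\alpha$. The function $C^{ab}_{DW}$ is defined in the same way for the total density.

*Supersolid order.* Suppose first that band A is frozen in the pattern $k,0,k,0,\dots$ A particle in band B then sees the potential $kU_{ab}$ on occupied sites and $2kV_{ab}$ on empty ones. Its lowest orbital has relative weights $1+\Delta$ and $1-\Delta$ on these sites, where

$$
\Delta=\frac{k(2V_{ab}-U_{ab})}{\sqrt{k^2(2V_{ab}-U_{ab})^2+16J_b^2}}.\tag{2}
$$

This picture survives in the full interacting problem.

**Theorem.** *Fix $J_a,J_b>0$, $U_{ab},V_{ab}\ge0$, an integer $k\ge1$, and numbers $\rho>0$, $v\ge0$, $0<\eta<1$. There is $g_0>0$ such that, for each $0<U_b\le g_0$, there is $\Lambda_0$ with the following property. Suppose that*

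$$
0\le V_b\le vU_b,\qquad \Lambda:=\min(U_a,\,2V_a-U_a)\ge\Lambda_0 .
$$

*Let $L\to\infty$ with $N_a=kL/2$ and $N_b/L\to\rho$. Every limit point of the ground-state correlation functions satisfies:*

*(i) For all $r\ge1$,*

$$
|C^a_{DW}(r)-1|\le\eta,\qquad |C^b_{DW}(r)-\Delta^2|\le\eta,\qquad
\Big|C^{ab}_{DW}(r)-\Big(\frac{k+2\rho\Delta}{k+2\rho}\Big)^2\Big|\le\eta .
$$

*(ii) $C^b_{SF}(r)\ge c\,r^{-\eta}$ for some $c>0$ and all large $r$.*

*(iii) $C^a_{SF}(r)\le Ce^{-r/4}$ for some $C<\infty$ and all large $r$.*

If $U_{ab}\ne2V_{ab}$ and $\eta<\Delta^2$, band B has both long-range DW order and at least algebraic SF order. It is therefore a supersolid. The estimates are locally uniform in the parameters, so this phase contains an open set of couplings.

The proof has three parts. Energy estimates show that defects of the crystal are rare, whatever band B does. The ways of reconnecting short pieces of B worldlines then give an integer flow on a honeycomb lattice. Finally, a multiscale argument removes the integer constraints on this flow, so that a source and a sink can be inserted at logarithmic cost.

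*Unpolarized system.* The case $N_a=N_b=L$ is $k=2$, $\rho=1$. For $U_{ab}>2V_{ab}$ the two density waves are out of phase, as in the regime SS1 of Ref. [5]. For $U_{ab}<2V_{ab}$ they are in phase, as in SS2.

Both supersolids extend to arbitrarily large interband repulsion if the intraband couplings are chosen as in the theorem. A region where band B is unmodulated can survive the limit $\Lambda\to\infty$, followed by $U_b\to0$, only on the line $U_{ab}=2V_{ab}$. In that limit the order parameter of the total density tends to $(1+\Delta)^2/4>0$. Thus, in our regime, the two waves in SS1 do not cancel exactly.

*Polarization dependence.* At total filling two, the theorem covers the three special populations $N_a/L=1/2,\,1,\,3/2$ identified in Ref. [5]. More generally, $\rho$ may be commensurate or irrational, and either band may hold most of the particles. The limiting contrast (2) does not depend on $\rho$.

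*Signatures with cold atoms.* Part (i) can be tested with site-resolved density measurements. By (ii), the largest eigenvalue of the one-body density matrix of band B on $r$ consecutive sites grows at least as $r^{1-\eta}$. Its momentum distribution is therefore singular at zero momentum. By (iii), that of band A is smooth.

*Summary.* The two-band chain has supersolid ground states in the thermodynamic limit, including at unit filling. Our thresholds are not numerically explicit, so the theorem does not certify the particular couplings simulated in Ref. [5]. We also do not prove an upper bound on $C^b_{SF}$ or treat a doped crystal in band A.

---

## Supplemental Material

Write $m_x=n_x^a$, $n_x=n_x^b$ and $g=U_b\le1$. Constants $c,C$ depend only on the fixed parameters of the theorem, while $C_g$ may also depend on $g$. None depends on $U_a$, $V_a$ or $L$. We always choose $\Lambda$ large after fixing $g$.

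### A. Energy of defects

Define

$$
h_x=\tfrac{U_a}{4}(m_x+m_{x+1}-k)^2+\big(V_a-\tfrac{U_a}{2}\big)m_xm_{x+1}.
$$

This vanishes exactly on the pairs $(k,0)$ and $(0,k)$. Any other pair is a *defect*, and

$$
(1+m_x+m_{x+1})^2\,\mathbf 1[h_x\neq0]\le Ch_x/\Lambda.\tag{S1}
$$

Let $\omega_0$ be the energy of the lowest B orbital on a perfect pattern. Put $u_x=\sqrt{1+\Delta}$ if $m_x>0$ and $u_x=\sqrt{1-\Delta}$ otherwise. Set

$$
W_x=U_{ab}m_x+V_{ab}(m_{x-1}+m_{x+1}),\qquad
R_x=W_x-\omega_0-J_b\frac{u_{x-1}+u_{x+1}}{u_x},
$$

and $d_x=b_x/u_x-b_{x+1}/u_{x+1}$. For $-1\le\nu\le\nu_0:=8(1+v)\rho$, consider on Fock space

$$
\begin{aligned}
K&=H-U_a(k-\tfrac12)N_a+\tfrac14U_ak^2L-(\omega_0+\nu g)N_b\\
&=\sum_x\big[h_x-J_at_x^a+J_bu_xu_{x+1}d_x^\dagger d_x+R_xn_x\big]+\mathcal U-\nu gN_b,
\end{aligned}\tag{S2}
$$

where $\mathcal U$ is the interaction within band B.

Let $D_x=h_x+n_x^2+n_{x+1}^2$. We call an operator *negligible* if its expectation in any state is bounded in absolute value by

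$$
C\Lambda^{-1/2}\langle1+D_{x-1}+D_x+D_{x+1}\rangle .
$$

The eigenvalue equation for the orbital shows that $R_x=0$ away from defects. By (S1), $|R_x|(1+n_x)$ is negligible. An A hop across bond $x$ always starts or ends with a defect on one of the bonds $x-1,x,x+1$. By (S1) and Cauchy-Schwarz it is negligible too. This remains true after multiplication by a bounded function of $m$ and by at most two B operators on $x,x+1$.

Split the on-site terms of the first line of (S2) equally among bonds, so that $K=\sum_xK_x$. For large $\Lambda$,

$$
\tfrac g8D_x-C_g\le K_x\le C_g(1+D_x).
$$

Write $E(\cdot)$ for the lowest eigenvalue on Fock space. The limit $e_\infty=\lim E(K)/L$ is the same for rings and open chains, and $-C_g\le e_\infty\le0$.

**Lemma 1.** *For any weights $0\le\chi_x\le1$,*

$$
K\ge e_\infty L-C_g+\sum_x\chi_x\big(\tfrac g8D_x-C_g\big).
$$

*Proof.* Let $E_l$ be the ground-state energy of an open chain with $l$ bonds. We claim that $E_l\ge e_\infty l-C_g$. It suffices to treat an $l\ge3$ that minimizes $E_l-e_\infty l$ among all lengths up to an arbitrary cutoff.

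Minimality gives $E_{l-2}\ge E_l-2e_\infty$. Hence the two end bonds have total energy at most $2e_\infty$ in the ground state, and $\langle D_x\rangle\le C_g$ on both. Measuring $m$ on the two end sites costs at most $C_g$ in mean energy. Some outcome therefore has energy at most $E_l+C_g$ and still has $\langle D_x\rangle\le C_g$ on the end bonds. For large $\Lambda$, both measured values lie in $\{0,k\}$.

Place copies of this state in a row. If the two values coincide, insert between copies a site with the complementary A occupation and no B particle. Each junction has $h=0$ and costs at most $C_g$. The variational principle proves the claim.

Deleting a nonempty set $S$ of bonds from the ring leaves at most $|S|$ open chains. This proves the lemma for $\chi=\mathbf 1_S$. The empty set follows by deleting one bond, and general weights follow by averaging over their level sets. ∎

Suppose a perturbation satisfies $\pm P\le\sum_x\chi_x(\frac g{16}D_x+C)$. Apply Lemma 1 first to the ground state of $K$, used as a trial state for $K+P$, and then to the ground state of $K+P$. In the latter state,

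$$
\sum_x\chi_x\langle D_x\rangle\le C_g\sum_x\chi_x+o(L),\tag{S3}
$$

uniformly in $P$ and $\chi$.

### B. The crystal in band A

Call a sequence of canonical ground states *optimal* if $\langle K\rangle=e_\infty L+o(L)$. Section C shows that the states of the theorem are optimal for a suitable $\nu$.

Each ground state defines a stationary reversible Markov process in imaginary time, through the Feynman-Kac formula. Let $F$ be a linear combination of time integrals of diagonal observables and of jump counts. Weighting paths by $e^F$ adds a perturbation $P_t$ to $K$. In particular, a weight $e^s$ per jump multiplies the hopping amplitude by $e^s$. Taking operator norms gives

$$
\mathbb E\,e^F\le\exp\int\big[\langle K\rangle-E(K+P_t)\big]dt.\tag{S4}
$$

A family of events is *$\varepsilon$-sparse* if every finite subfamily $S$ satisfies

$$
\limsup_{L\to\infty}\mathbb P(\text{all events of }S\text{ occur})\le\varepsilon^{|S|}.
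$$

We use three elementary facts.

1. Unions of $q$ events, one from each of $q$ different $\varepsilon$-sparse families, form a $q\varepsilon^{1/q}$-sparse family. A family divided into $q$ classes, each $\varepsilon$-sparse, is $\varepsilon^{1/q}$-sparse. Both statements follow by retaining the largest class.
2. In particular, finite-range dependent events of small probability are sparse with a small parameter.
3. For translates of a local event, a bound $\varepsilon^{|S|}e^{o(L)}$ suffices, if it is uniform over sets $S$ in each bounded time range.

For the third fact, let $X_1,\dots,X_N$ be the indicators of the joint events for disjoint spatial translates of $S$, with $N$ proportional to $L$. Jensen's inequality gives

$$
(1+s)^{N\mathbb EX_1}\le\mathbb E\prod_i(1+sX_i)\le e^{o(L)}(1+s\varepsilon^{|S|})^N .
$$

Take logarithms, let $L\to\infty$, and then let $s\downarrow0$.

Call the cell $(x,t)\in\mathbb Z^2$ *intact* if $h_x=h_{x+1}=0$ throughout $[t,t+1]$. Its three A occupations are then constant. Otherwise call it *defective*.

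**Lemma 2.** *For any $\varepsilon>0$ and large $\Lambda$, defective cells are $\varepsilon$-sparse in every optimal sequence.*

*Proof.* For each cell of $S$, add the number of jumps affecting its three A occupations to the time during which it contains a defect. This is at least one for a defective cell. Let $F$ be $s$ times the sum over $S$.

For fixed $s$, the perturbation is a sum of bounded multiples of negligible terms. For large $\Lambda$, Lemma 1 absorbs it, and (S4) gives $\mathbb Ee^F\le e^{C_g|S|+o(L)}$ with $C_g$ independent of $s$. Choose $s$ large and apply Markov's inequality and fact 3. ∎

Pass to a subsequential limit $L\to\infty$. For small $\varepsilon$, the Peierls argument gives a unique infinite cluster of intact cells. A given cell lies outside it with probability at most $C\varepsilon$. Moreover, for large $r$,

$$
\mathbb P\big(\text{more than }r/10\text{ of the cells }(x,0),\ |x|\le r,\text{ lie outside it}\big)\le e^{-r}.\tag{S5}
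$$

Indeed, those cells are contained in or enclosed by disjoint defect clusters of total size at least $r/10$. Summing over such families gives at most $\varepsilon^{r/20}\exp\sum_{s\ge1}(2r+s)C^s\varepsilon^{s/2}$.

Cells joined by an intact path belong to the same perfect pattern. No A particle crosses that path. Particle conservation therefore gives, for $(x,0)$ and $(y,0)$ in the infinite cluster with $y-x$ even,

$$
\sum_{x\le z<y}m_z=k(y-x)/2.\tag{S6}
$$

Second moments of $m_x$ are bounded by Lemma 1. So (S5) and (S6) imply that **every optimal sequence has $N_a/L\to k/2$.**

They also give (iii) for optimal sequences. Let $\mathcal E$ be the event that (S6) holds for more than half of the pairs of even sites $-r\le x<0<y\le r$. Then $\mathbb P(\mathcal E^c)\le e^{-r}$. Moving a particle from $0$ to $r$ lowers all these sums by one, so the configurations before and after the move cannot both lie in $\mathcal E$. Two applications of Cauchy-Schwarz give $C^a_{SF}(r)\le C\,\mathbb P(\mathcal E^c)^{1/4}$.

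### C. The induced density wave

Take a perfect A pattern and put B particles of density $\rho'$ into the orbital $u$. This trial state has energy density $g(\gamma\rho'^2-\nu\rho')$, where

$$
\gamma=\tfrac12(1+\Delta^2)+(V_b/g)(1-\Delta^2)\in[\tfrac12,1+v].
$$

Conversely, (S2) and Lemma 1 show that an optimal sequence with B density $\rho'$ has $e_\infty\ge-\nu g\rho'-C_g\Lambda^{-1/2}$. At $\nu=-1$ this forces $\rho'<\rho$. At $\nu=\nu_0$ the trial bound $e_\infty\le-g\nu_0^2/4\gamma$ forces $\rho'>\rho$.

The canonical energy density is convex and continuous, and $e_\infty$ is its Legendre transform (equivalence of ensembles [14]). Hence, for some intermediate $\nu$, an optimal pair of densities has B density $\rho$. By Section B its A density is $k/2$. Fix this $\nu$. The states of the theorem are then optimal, which completes (iii).

Comparison with the trial state at density $\rho$ now gives, for large $\Lambda$ and $L$,

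$$
c\langle d_x^\dagger d_x\rangle+\langle\mathcal U\rangle/L\le g\gamma\rho^2+g^2.\tag{S7}
$$

To prove (i), consider any sequence with $g\to0$, with $\Lambda$ and $L$ growing sufficiently fast, and with arbitrary distances $r\ge1$. We may assume that $\gamma$ converges. By (S7), $\langle n_x^2\rangle\le C$. Thus reduced density matrices around $0$ and $r$ converge jointly along a subsequence.

In the limit, band A has the same perfect pattern at both places, and $\langle d_x^\dagger d_x\rangle=0$. The common kernel of the $d_x$ on an interval $I$ is the Fock space of the single orbital $u|_I$. Given the pattern and the number $N_I$ of B particles in $I$, their positions are therefore independent, with weights $u_x^2$. The same holds jointly for two disjoint intervals.

Consequently $\kappa=\langle N_I(N_I-1)\rangle/|I|^2$ is the same for all intervals of even length. The limit state has mean $\mathcal U/g$ per site equal to $\gamma\kappa$, and

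$$
\operatorname{Var}(N_I/|I|)=\kappa-\rho^2+\rho/|I|.
$$

Thus $\kappa\ge\rho^2$. Fatou's lemma and (S7) give the opposite inequality, so $N_I/|I|\to\rho$ in mean square as $|I|\to\infty$. Equality in Fatou's lemma also makes $n_x^2$ uniformly integrable along the sequence, so density correlations converge.

Given the pattern, the limit therefore has $\langle n_x\rangle=\rho u_x^2$ and $\langle n_0n_r\rangle=\rho^2u_0^2u_r^2$. These give the three values in (i). Since the sequence was arbitrary, (i) holds for small $g$.

We have also shown that $\langle\mathcal U\rangle/(gL)\to\gamma\rho^2$. Together with $e_\infty\le0$, this gives

$$
\nu\ge\rho/4\qquad\text{for small }g.\tag{S8}
$$

### D. Local estimates for band B

Put $\ell=\lceil\kappa_1g^{-1/2}\rceil$ and $\tau=\theta\ell^2$. The constants $\kappa_1\ge1$ and $\theta\le1$ are chosen below, independently of $g$. Let $I_i=[i\ell,(i+1)\ell)$, and label the B particles.

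Call $(i,t)\in\mathbb Z^2$ *good* if the following hold during $[t\tau,(t+2)\tau]$:

- Band A is constant and perfect on $I_{i-6}\cup\dots\cup I_{i+6}$.
- On the same window, $\int\sum_xn_x^2\le C\ell\tau$.
- At least $c\ell$ B particles stay at distance less than $\ell$ from $I_i$.

**Lemma 3.** *For any $\varepsilon>0$, the points that are not good are $\varepsilon$-sparse if $g$ is small and $\Lambda$ is large.*

*Proof.* Lemma 2 handles the first condition. For the others, let $S$ be any union of intervals $I_i$, and put $\chi_x=e^{-\operatorname{dist}(x,S)/\ell}$. Then $\sum\chi_x^2\le C|S|$. We use (S3) with weights $\chi^2$ to absorb negligible terms.

*Upper bound.* Take $P=-g\sum_{x\in S}(n_x^2/32+t_x^b)$. The ground state of $K+P$ satisfies $\sum_x\chi_x^2\langle b_x^\dagger[K+P,b_x]\rangle\ge0$.

Let $T$ be the one-particle operator with hopping $J_b$ and potential $W-\omega_0$. Then $T\ge R$, as in (S2), and

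$$
\operatorname{Re}\sum_x\chi_x^2b_x^\dagger(Tb)_x=(\chi b)^\dagger T(\chi b)-\tfrac{J_b}{2}\sum_x(\chi_{x+1}-\chi_x)^2t_x^b .
$$

Since $(\chi_{x+1}-\chi_x)^2\le Cg\chi_x^2$, the ground-state inequality yields

$$
\tfrac{15}{16}g\sum_x\chi_x^2\langle n_x(n_x-1)\rangle\le\sum_x\chi_x^2\langle(Cg+|R_x|)n_x\rangle .
$$

Hence $\sum\chi_x^2\langle n_x^2\rangle\le C|S|+o(L)$, and $E(K+P)\ge E(K)-Cg|S|-o(L)$.

Let $\mathcal N$ count B jumps. By (S4), the $\ell\times\tau$ blocks on which

$$
\int\sum_xn_x^2+\mathcal N\ge C_1\ell\tau\tag{S9}
$$

are $e^{-cg\ell\tau}$-sparse, with $C_1$ independent of $\theta$.

*Lower bound.* Take $P=\frac12\nu g\sum_{x\in S}n_x$. For $I_i\subset S$, let $f$ be a tent function of height one that vanishes at the ends of $I_i$. Put $X=\sum f_xu_xb_x$. The ground state of $K+P$ satisfies $\langle[X,[K+P,X^\dagger]]\rangle\ge0$.

The one-particle terms contribute

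$$
J_b\sum_xu_xu_{x+1}(f_{x+1}-f_x)^2+\sum_x(R_x-\tfrac12\nu g)f_x^2u_x^2 .
$$

The interaction contributes at most $Cg\langle N_{I_i}\rangle$, and the A hopping contributes negligible terms. By (S8), up to negligible terms,

$$
0\le C/\ell-cg\ell+Cg\langle N_{I_i}\rangle .
$$

Choose $\kappa_1$ large and sum over the intervals. This gives $E(K+P)\ge E(K)+cg|S|-o(L)$. So the blocks on which

$$
\int\sum_xn_x\le c_1\ell\tau\tag{S10}
$$

are $e^{-cg\ell\tau}$-sparse, with $c_1>0$ independent of $\theta$.

*Few particles leave.* Outside the event (S10), at least $c_1\ell$ particles visit $I_i$. Call such a particle *fast* if it also reaches distance $\ell$ from $I_i$ during the time interval of length $2\tau$.

Let $\phi=\min(\operatorname{dist}(\cdot,I_i),\ell)$. Let $M_\beta$ and $\hat M_\beta$ be the forward and backward martingale parts of $\phi$ along worldline $\beta$. By reversibility, $2\phi-M_\beta-\hat M_\beta$ is constant in time [15]. For a fast particle, one of $|M_\beta|,|\hat M_\beta|$ therefore reaches $\ell/2$.

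Stop each martingale when it does so, and put $Y=\sum_\beta M_\beta^2/\ell^2$, with $\hat Y$ defined likewise. There are at most $4(Y+\hat Y)$ fast particles.

A jump of an unstopped martingale changes $Y$ by $z+\ell^{-2}$, where $|z|\le1/\ell$, and the drift compensates $z$. Since $e^{z-\ell^{-2}}\le1+z$, the process $\exp(Y-2\mathcal N/\ell^2)$ is a supermartingale. Here $\mathcal N$ counts jumps in $I_{i-1}\cup I_i\cup I_{i+1}$. Products over disjoint space-time windows are supermartingales as well.

Outside the events (S9), $2\mathcal N/\ell^2\le12C_1\theta\ell$. Choose $\theta$ so that this is at most $c_1\ell/32$. The remaining events $Y\ge c_1\ell/16$ are then $e^{-c\ell}$-sparse, and likewise for $\hat Y$. Outside all these events, at most $c_1\ell/2$ particles are fast.

Both $\ell$ and $g\ell\tau$ diverge as $g\to0$, which proves the lemma. ∎

### E. Reduction to an integer flow

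Introduce start vertices $\mathsf s(i,t)$ and end vertices $\mathsf t(i,t)$. Join $\mathsf s(i,t)$ to $\mathsf t(i,t+1)$, $\mathsf t(i+1,t+1)$ and $\mathsf t(i,t+2)$. This is the honeycomb lattice. We work in a large hexagonal patch $\mathcal G$, fixed before $L\to\infty$.

A vertex with indices $(i,t)$ is associated with the time $t\tau$ and the interval $\Omega_i=I_{i-2}\cup\dots\cup I_{i+2}$. Put $\Omega_i^+=I_{i-5}\cup\dots\cup I_{i+5}$.

Represent the process on a long time interval, with the ground-state wave function at both ends. Given the A trajectory, the weight of the B worldlines between these ends is a product of one-particle weights and pair factors $e^{-V}$. For two paths,

$$
V=\int\big(U_b\mathbf 1[\text{same site}]+V_b\mathbf 1[\text{adjacent sites}]\big)dt\ge0 .
$$

We decorate the trajectories at random, in four steps.

1. *Selection.* Follow each worldline forward. At time $t\tau$, unless it is inside an already selected piece, it may select one edge starting at a vertex $\mathsf s(i,t)$ whose interval contains its position. Each of the at most 15 choices has probability $p=M_1/\ell$, where $M_1$ is a large constant. The selected piece lasts until the time of the end vertex. It is a *candidate* of that edge type if it stays in $\Omega_i^+$ and ends in the interval of the end vertex. Everything other than the candidates is the *background*.

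2. *Hiding.* Let $G_e(x,y)$ be the total weight of paths of type $e$ from $x$ to $y$, including their interaction with the background. Hide each candidate with probability $\min G_e/G_e(x,y)$. A hidden piece then has weight $\lambda_e=p\min G_e$ times a normalized bridge law. Removing it leaves one loose end at its start vertex and one at its end vertex. We distinguish loose ends by independent continuous labels.

3. *Decoys.* For each pair of loose ends at adjacent vertices that is not joined by a hidden piece, sample an independent bridge between them. Reveal everything except which of these paths are real.

4. *Links.* Let $V_{ee'}$ be the total interaction between real candidates of types $e,e'$, allowing $e=e'$. Let $\bar V_{ee'}$ be the same sum with decoys included, which is determined by the revealed data. Independently link each pair of types with probability $1-\exp(V_{ee'}-\bar V_{ee'})$, as in the Edwards-Sokal construction [16]. Reveal the links and the real pieces of every linked type. Remove their loose ends and set $\lambda_e=0$ for those types.

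Any perfect matching of the loose ends along edges reconstructs admissible worldlines, because time increases along every piece. The selection probabilities multiply along worldlines, so they are unaffected by reconnection.

An unlinked pair of types contributes the constant $e^{-\bar V_{ee'}}$. A linked pair contributes a factor determined by the revealed data. Thus a matching with $j_e$ hidden pieces of type $e$ has conditional weight $\prod\lambda_e^{j_e}$.

If vertex $w$ has $q_w$ loose ends, there are $\prod q_w!/\prod j_e!$ such matchings. The conditional law of $j$ is therefore

$$
\frac1{Z_0}\prod_e\frac{\lambda_e^{j_e}}{j_e!},\qquad\text{subject to }\sum_{e\ni w}j_e=q_w\text{ for all }w.\tag{S11}
$$

**Lemma 4.** *Given $M$ and $\varepsilon$, the events $j_e<M$ are $\varepsilon$-sparse if $M_1$ is large, then $g$ small, and then $\Lambda$ large.*

*Proof.* By Lemma 3 it suffices to treat edges for which all points within a fixed lattice distance are good.

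On a perfect pattern, conjugation by $u$ turns $e^{-sT}$ into the kernel of a reversible nearest-neighbor walk, with rates bounded above and below. We use two standard consequences of Gaussian heat-kernel bounds [17]. The kernel is at most $Cs^{-1/2}$. When killed outside $\Omega_i^+$, it is at least $c/\ell$ between points of $\Omega_i\cup\Omega_{i+1}$ at times $\tau$ and $2\tau$.

The one-time distributions $\mu_s$ of the confined bridge therefore satisfy

$$
\int\max_x\mu_s(x)\,ds\le C\ell.\tag{S12}
$$

By Cauchy-Schwarz, its mean interaction with the B background is at most $Cg\,\ell^{1/2}(\ell\tau)^{1/2}\le C$. Jensen's inequality gives $c/\ell\le G_e\le C/\ell$. So a candidate is hidden with probability at least $c$. A decoy has bounded density relative to the confined bridge, and by (S12) its mean interaction with any fixed path is at most $Cg\ell$.

Given the trajectories, realize the selections by independent proposals. A proposal is certainly carried out if that worldline made none at the preceding time. At least $c\ell$ worldlines can give a candidate of type $e$, and at most $C\ell$ can give candidates of nearby types.

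Hence, with probability tending to one as $M_1\to\infty$, there are at least $cM_1$ candidates of type $e$ and at most $CM_1$ nearby. With probability tending to one, at least $M$ of the former are then hidden.

The mean interaction between real candidates, with one of type $e$, is at most $Cp^2g\ell\tau\le CM_1^2g\ell$. Pairs involving decoys add at most $CM_1^4g\ell$. Since $g\ell\to0$, the probability that $e$ is linked tends to zero.

At each step, these failure events can be expressed through nearby independent choices. They are thus finite-range dependent given the preceding steps, and facts 1 and 2 apply. ∎

Now fix $\mathsf t=\mathsf t(0,0)$ and $\mathsf s=\mathsf s(\lfloor r/\ell\rfloor,0)$, with $r$ large. Let $Z_\sigma$ be the partition function in (S11) with both $q_{\mathsf s}$ and $q_{\mathsf t}$ increased by $\sigma$.

The expectation $\langle b_r^\dagger b_0\rangle$ is the relative weight of trajectories in which one worldline jumps from $0$ to $r$ at time zero. Apply steps 1 and 2 to these trajectories. Retain only outcomes in which the pieces just before and after the jump are hidden and attached to $\mathsf t$ and $\mathsf s$. Perform steps 3 and 4 while ignoring these two pieces and the two loose ends at the jump, and retain outcomes in which their types are unlinked.

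The data have the same form as before, but the matchings now include one extra loose end at each of $\mathsf s,\mathsf t$. Their relative weight is $(q_{\mathsf s}+1)(q_{\mathsf t}+1)Z_1/Z_0$, apart from the interaction of the two special pieces with other candidates.

That interaction is at most $C(Q+1)$, where $Q$ counts the loose ends and revealed candidates near $\mathsf s,\mathsf t$. This uses $g\tau\le C$. Hence

$$
C_{SF}^b(r)\ge\mathbb E\big[e^{-C(Q+1)}Z_1/Z_0\big],\qquad\mathbb EQ\le CM_1.\tag{S13}
$$

Next join a loose end at $\mathsf s$ directly to one at $\mathsf t$, treating all paths attached to these two ends as decoys. This produces a trajectory with a jump in the opposite direction, from which the two ends can be recovered. Summing over both ends and the remaining matchings gives relative weight $Z_{-1}/Z_0$. Therefore

$$
\mathbb E[Z_{-1}/Z_0]\le\sum_{x\in\Omega_0}\ \sum_{y\in\Omega_{\lfloor r/\ell\rfloor}}\langle b_x^\dagger b_y\rangle\le C\ell^2.\tag{S14}
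$$

**Lemma 5.** *For each $\eta>0$ there are $M,\varepsilon>0$ with the following property. Let $\mathsf s,\mathsf t$ be at a sufficiently large distance $r$, and let $\mathcal G$ be a sufficiently large patch around them. Let $(\lambda,q)$ be random and let $j$ have conditional law (S11). If*

$$
\mathbb P(j_e<M\text{ for all }e\in S)\le\varepsilon^{|S|}
$$

*for all edge sets $S$, then $\mathbb P\big(Z_1Z_{-1}\ge\frac14r^{-\eta}Z_0^2\big)\ge\frac45$.*

Lemma 4, used with $\varepsilon/2$, verifies the hypothesis for large $L$. Our two vertices are at lattice distance about $r/\ell\le r$. By Markov's inequality, the conclusion of Lemma 5 and the bound $Q\le CM_1$ hold together with probability at least $1/2$, for a suitable $C$.

Cauchy-Schwarz on this event, with (S13) and (S14), gives $\frac14r^{-\eta/2}\le C_g\,C^b_{SF}(r)^{1/2}$. This proves (ii).

### F. Proof of Lemma 5

Symbols introduced in this section are local to it. The use of spin waves on successive scales goes back to Fröhlich and Spencer [11], and the treatment of isolated clusters follows Gács's sparse-set method [18]. The final two-sided shift is Pfister's [19].

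Place the face centers on the unit triangular lattice, and identify each edge with the segment between its two faces. Orient edges from start to end vertices, so that differences $\nabla$ of face functions are divergence-free flows. Let $\iota$ be an integer unit flow from $\mathsf s$ to $\mathsf t$. Fixing one solution $j^0$ of the constraints in (S11), every configuration in sector $\sigma$ is uniquely

$$
j=j^0+\sigma\iota+\nabla h,
$$

with $h$ integer and zero outside $\mathcal G$.

We apply one randomized procedure to all sectors together. It never changes $\sigma$, so it preserves the masses $Z_\sigma$. Probabilities refer to sector zero.

We use twice the following fact. If an integer $n$ has probability proportional to $F(n)$, then

$$
\mathbb P\big(\max_\pm F(n\pm K)\ge AF(n)\big)\le2/A.\tag{S15}
$$

It follows by summing $F(n)\le[F(n+K)+F(n-K)]/A$ over the event.

**Step 1: real heights with sparse constraints.** Choose $\delta$ small, then $B$, $B'$ and $M$ successively large, and $\varepsilon$ small.

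Let $\varphi=h+\zeta$, with $\zeta_f$ independent and uniform on $[0,1)$ on the faces of $\mathcal G$. Let $\xi_e$ be independent with density $w(\xi)\propto(B^2-\xi^2)_+^{200}$. Reveal

$$
y_e=j_e+\nabla\zeta_e-\xi_e .
$$

Thus $\xi$ becomes an affine function of $(\sigma,\varphi)$. Also reveal the interval $I_e$ containing $j_e$ in an independently and uniformly shifted partition of $\mathbb Z$ into intervals of length $B'$.

Call $e$ *regular* if $\lambda_e>0$ and $\min I_e\ge M/2$. On $I_e$ we then have

$$
\lambda_e^j/j!=\text{const}\cdot e^{b_ej}r_e(j),\qquad b_e=\log(\lambda_e/\min I_e),\qquad1-\delta\le r_e\le1 .
$$

Put $b_e=0$ on other edges, and define $c_f$ by $\sum_eb_e\nabla\zeta_e=\sum_fc_f\zeta_f$. Perform two kinds of independent tests and reveal their outcomes.

- A regular edge passes with probability $(1-\delta)/r_e(j_e)$ if $I_e$ contains all integers within $B+1$ of $y_e$. All other edges fail.
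- A face with $|c_f|\le\delta$ passes with probability $e^{c_f\zeta_f-\delta}$. All other faces fail.

To *freeze* an edge means to reveal $\xi_e$. To *pin* a face means to reveal $\varphi_f$ modulo one. Freeze each failed edge and pin both its faces. Pin each failed face too.

Passing cancels the factors $r_e$ and $e^{-c_f\zeta_f}$, and the factors arising from failures are determined by the data. The conditional weight of $(\sigma,\varphi)$ is therefore

$$
\mathcal W=\prod_{e\text{ unfrozen}}w(\xi_e)e^{b_e\xi_e}\tag{S16}
$$

times Haar measure on a coset of the group

$$
\Gamma=\{(\sigma,\varphi):\ \sigma\in\mathbb Z,\ \ \sigma\iota+\nabla\varphi=0\text{ on frozen edges},\ \ \varphi\in\mathbb Z\text{ at pins}\}.
$$

Freezing further edges preserves this description.

The pins are sparse with an arbitrarily small parameter, because each has one of four causes:

- An adjacent count is below $M$. This is covered by the hypothesis.
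- An adjacent count lies within $2B+2$ of an end of its interval. This has probability $O(B/B')$, independently for different edges.
- A test with success probability at least $1-2\delta$ fails.
- All adjacent counts are at least $M$, but the signed sum of $\log(\lambda_e/j_e)$ around the face exceeds $\delta/2$ in absolute value.

In the last case, one of the changes $h_f\to h_f\pm B'$ multiplies the weight by at least $e^{\delta B'/2-1}$. By (S15), its probability given all other heights is small. These bounds multiply over nonadjacent faces.

Put $Y_e=(B-|\xi_e|)^{-2}$. For the original noise, the variables $B^2Y_e$ are independent, have a finite 100th moment, and have a law independent of $B$. Also,

$$
|(\log w)''(\xi_e+s)|\le1600\,Y_e\qquad\text{if }s^2Y_e\le\tfrac14.\tag{S17}
$$

**Step 2: removing one cluster of pins.** Suppose a cluster of pins is connected by frozen edges. Let $\Phi$ be a face function equal to one on the cluster, zero at all other pins and outside $\mathcal G$, and constant across frozen edges.

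Dropping these pins enlarges $\Gamma$ to $\Gamma'=\Gamma+\mathbb R\Phi$, and $\Gamma\cap\mathbb R\Phi=\mathbb Z\Phi$. Hence $(\omega,u)\mapsto\omega+u\Phi$ identifies $\Gamma\times[0,1)$ with $\Gamma'$, including Haar measures.

From the current state $\omega$, propose $\omega'=\omega+u\Phi$ with $u$ uniform. Accept with probability

$$
\mathcal W_*(\omega')/\mathcal W(\omega),\qquad\text{where }\mathcal W_*(\omega')=\min_{0\le t\le1}\mathcal W(\omega'-t\Phi).
$$

Reveal the outcome, but not $u$. On acceptance, the new state has density $\mathcal W_*$ on a coset of $\Gamma'$, and we drop the pins. On rejection, keep $\omega$.

In either case the new density differs from $\mathcal W$ by a factor depending only on edges with $\nabla\Phi\ne0$. Freezing them restores (S16). On every unfrozen edge, $\xi_e$ is still the original noise.

Call the attempt *calm* if $\sum_e(\nabla\Phi_e)^2Y_e\le(40K)^{-2}$, where $K$ is a large absolute integer. By (S17), $F(t)=\mathcal W(\omega+t\Phi)$ then satisfies $|(\log F)''|\le K^{-2}$ on $[-K,K]$.

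If $|(\log F)'(0)|\le K^{-1/2}$, rejection has probability at most $2K^{-1/2}$. Otherwise $\max_\pm F(\pm K)\ge e^{\sqrt K-1}F(0)$, and (S15) applies along the orbit $\omega+\mathbb Z\Phi$. Thus, given all earlier data,

$$
\mathbb P(\text{calm and rejected})\le2K^{-1/2}+2e^{1-\sqrt K}\le e^{-900}.\tag{S18}
$$

**Step 3: iteration over scales.** Let $l_0$ be a large absolute constant and $l_{n+1}=l_n^{3/2}$. At stage $n$, a pin is *isolated* if no pin lies at a distance in $(l_n,l_{n+1}/4]$ from it. By a fixed rule, choose a maximal set of isolated pins more than $l_n$ apart, and call them *centers*. They are then more than $l_{n+1}/4$ apart. Centers near the boundary are omitted; this has no effect near $\mathsf s,\mathsf t$ if $\mathcal G$ is large.

All freezing at stage $n$ will occur within distance $l_n^{5/4}$ of a center. Let $\pi_n$ collapse the disc of radius $2l_n^{5/4}$ around each center to that center. Let it be the identity beyond radius $l_{n+1}/8$ and radially affine in between. Its Lipschitz constant is at most $(1-16l_n^{-1/4})^{-1}$.

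Therefore $\Pi_n=\pi_{n-1}\circ\dots\circ\pi_0$ is 2-Lipschitz and moves points by at most $l_n/10$. It is constant on each disc frozen before stage $n$.

Around a center $z_0$, first freeze the disc of radius $\varrho=2l_n$. Apply Step 2 with

$$
\Phi(z)=\min\big\{1,\ (3-|\Pi_n(z)-z_0|/\varrho)_+\big\},
$$

and then freeze the disc of radius $4\varrho$. After a rejection, replace $\varrho$ by $4\varrho$ and repeat, as long as $4\varrho\le l_n^{5/4}$. At least $\frac1{10}\log l_n$ attempts are available.

This $\Phi$ is admissible. It is constant on each frozen disc. Any other frozen edge still has pins on both sides, so it lies inside the cluster or far outside the support of $\Phi$.

Moreover, $|\nabla\Phi|\le2/\varrho$. For large $B$, the attempt is therefore calm unless the average of the original $Y_e$ over the disc of radius $4\varrho$ exceeds twice its mean.

We now have three kinds of elementary events:

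- (a) A given face is pinned in Step 1. We assign this event scale $n=0$.
- (b) A given face is a center at stage $n$, and all its attempts are calm and rejected.
- (c) One of the noise averages around a given face at scale $n$ is too large.

Consider a collection of events of one kind, with disjoint associated discs. Its probability is at most the product of the corresponding factors $l_n^{-90}$. For (a) this follows from Step 1. For (b) it follows from (S18) by successive conditioning. For (c) it follows from independence and the 100th-moment bound $CN^{-50}$ for an average of $N\ge l_n^2$ terms. By Hölder's inequality, a mixed collection has probability at most $\prod l_n^{-30}$.

A pin $z$ can survive stage $n$ in only two ways. Either another pin lies at a distance in $(l_n,l_{n+1}/4]$, or (b) or (c) occurs within $l_n$ of $z$. By induction, a pin present at the start of stage $n$ is certified by a collection of elementary events with disjoint discs, all within $l_n/2$ of it.

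Let $a_n$ be the sum of the weights $\prod l^{-30}$ over these certificates. Then

$$
a_0=l_0^{-30},\qquad a_{n+1}\le l_{n+1}^2a_n^2+Cl_n^{-28}.
$$

Since $l_n^{-13}+Cl_n^{-28}\le l_n^{-12}=l_{n+1}^{-8}$, induction gives

$$
\mathbb P(z\text{ is pinned at the start of stage }n)\le a_n\le l_n^{-8}.\tag{S19}
$$

**Step 4: inserting the source and sink.** Stop at the start of the first stage $n_*$ with $l_{n_*}\ge10r$. Let $d(z)$ be the distance from $z$ to $\{\mathsf s,\mathsf t\}$. Let $\mathcal A$ be the event that, for every $n\le n_*$, no pin present at the start of stage $n$ has $d\le2l_{n+1}$. By (S19),

$$
\mathbb P(\mathcal A^c)\le C\sum_nl_n^{-5}\le1/20 .
$$

On $\mathcal A$, the map $\Pi=\Pi_{n_*}$ fixes points with $d<l_0$ and satisfies $|\Pi(z)-z|\le d(z)/10$. Indeed, if $l_n\le d(z)<l_{n+1}$, only maps of stages below $n$ can move $z$.

Choose an $\mathbb R/\mathbb Z$-valued angle function $\vartheta$ with opposite unit windings around $\mathsf s$ and $\mathsf t$. We can require $|\nabla\vartheta|\le C/d$, and $\vartheta=0$ for $d\ge3r$. Let $f_e$ be the real increment of $\vartheta\circ\Pi$ along $e$.

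With the appropriate sign, $f$ is a unit flow from $\mathsf s$ to $\mathsf t$. It vanishes on frozen edges and for $d_e\ge4r$, and $|f_e|\le C/d_e$. Thus $f=\iota+\nabla\varphi$ for some $\varphi\equiv\vartheta\circ\Pi\pmod1$. This $\varphi$ is an integer at every remaining pin, so $(1,\varphi)\in\Gamma$.

Translate by $\pm(1,\varphi)$ in (S16) and apply Cauchy-Schwarz. The linear factors $e^{b_e\xi_e}$ cancel, leaving

$$
\frac{\sqrt{Z_1Z_{-1}}}{Z_0}\ge\mathbb E\Big[\mathbf 1_{\mathcal A}\prod_{e:\,f_e\ne0}\frac{\sqrt{w(\xi_e+f_e)\,w(\xi_e-f_e)}}{w(\xi_e)}\ \Big|\ \lambda,q\Big].\tag{S20}
$$

Only the original noise enters this product. Since $\sum_ed_e^{-4}<\infty$, a union bound gives $f_e^2Y_e\le1/4$ for all $e$, except with probability $CB^{-4}$. Since $\sum_{d_e<4r}d_e^{-2}\le C\log r$, Markov's inequality gives $\sum_ef_e^2Y_e\le CB^{-2}\log r$, except with probability $1/40$.

Choose $B$ large depending on $\eta$. By (S17), the random variable inside (S20) is then at least $r^{-\eta/2}$ with probability at least $9/10$. With probability at least $4/5$ over $(\lambda,q)$, this event has conditional probability at least $1/2$. For such $(\lambda,q)$ we obtain $Z_1Z_{-1}\ge\frac14r^{-\eta}Z_0^2$. This proves Lemma 5 and completes the proof of the theorem. ∎

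## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] G. G. Batrouni, F. Hébert, and R. T. Scalettar, Phys. Rev. Lett. **97**, 087209 (2006).

[3] L. Su *et al.*, Nature **622**, 724 (2023); C. Lagoin *et al.*, Nature **609**, 485 (2022).

[4] T. Mishra, R. V. Pai, and B. P. Das, arXiv:0906.2551.

[5] Y. Watanabe, U. Bhattacharya, R. W. Chhajlany, J. Argüello-Luengo, M. Lewenstein, and T. Graß, arXiv:2309.01121.

[6] X. Qiu, N. Bian, Y. Liu, S. He, Z. Y. Xie, H.-G. Luo, and J. Zhao, arXiv:2608.08738.

[7] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[8] C. Yin and A. Lucas, arXiv:2603.13212.

[9] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988); M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

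[10] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[11] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[12] D. van Engelenburg and M. Lis, Commun. Math. Phys. **399**, 85 (2023); M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.

[13] P. Dario and C. Garban, arXiv:2311.16546; P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743.

[14] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

[15] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[16] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[17] T. Delmotte, Rev. Mat. Iberoam. **15**, 181 (1999).

[18] P. Gács, J. Comput. Syst. Sci. **32**, 15 (1986).

[19] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).
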